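\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmarginratio=1:1]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\fg}{\mathfrak{g}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Eigenvector statistics of L\'evy matrices by concentration of measure}
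\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aggarwal, Lopatto, and Marcinek on the
eigenvector entries of L\'evy matrices at small energy. Starting from the known
resolvent estimates for these matrices, we show that with overwhelming probability
the empirical moments of all such eigenvectors are those of a Gaussian with random
variance. The theorem then follows from exchangeability of the coordinates. The proof
uses no eigenvector dynamics, eigenvalue rigidity, or level repulsion.
\end{abstract}

\maketitle
{\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}\label{s:int}

The entries of an eigenvector of a large Wigner matrix are asymptotically Gaussian.
Bourgade and Yau \cite{BY} proved this by means of the eigenvector moment flow, and
their method was extended to sparse matrices in \cite{BHY}. The answer changes for the
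L\'evy matrices of Cizeau and Bouchaud \cite{CB}, whose entries have tails of index
$\alpha<2$. Their limiting spectral measure was found in \cite{BAG}, and it was shown
in \cite{BCC} that their diagonal resolvent entries have a random limit $R_\star(z)$.
Eigenvector delocalization was proved in a partial form by Bordenave and Guionnet
\cite{BG13,BG17}, and in its complete form by Aggarwal, Lopatto, and Yau \cite{ALY}.

Building on these works, Aggarwal, Lopatto, and Marcinek \cite{ALM} showed that an
eigenvector entry at a small energy $E$ converges in moments to a Gaussian whose variance
is random and proportional to $\Im R_\star(E+\iu 0)$. The variances at different
coordinates are independent, while nearby eigenvectors share the same ones. Their proof
analyzes the eigenvector moment flow around a random equilibrium, by a maximum principle,
finite speed of propagation, and an induction on the number of particles. It also needs
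rigidity, an isotropic local law, and level repulsion for Dyson Brownian motion.
Marcinek and Yau \cite{MY} later treated several eigenvectors and coordinates jointly,
using a colored version of the flow. For Wigner-type matrices there are now arguments
that avoid the moment flow. Benigni and Lopatto \cite{BL} work directly with the Dyson
vector flow. Osman \cite{Osm} combines partial diagonalization with a supersymmetric
analysis of expected determinants, for Gaussian components of size $t\gg N^{-1/3}$.

In this paper we reprove the main theorems of \cite{ALM} in full. From that work we keep
the division into three steps and the use of the matrix $X+\sqrt t\,W$ of \cite{ALY}, in
which the small entries of the L\'evy matrix are replaced by Gaussian noise. We change the
observable: in place of single entries we study averages over all coordinates, such as
$N^{-1}\sum_i(\sqrt N u_k(i))^p$. These concentrate, so crude estimates suffice, and all
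eigenvectors can be handled at once by a union bound. The steps are as follows.

1. \emph{Comparison.} The squared deviation of an empirical moment from its predicted
value is one term of a sum of nonnegative terms, and this sum is a polynomial in resolvent
entries. It is enough to show that the sum stays small along the interpolation of
\cite{ALY}. No eigenvalue has to be isolated and no eigenvector is differentiated.
Positivity is used in a similar way for eigenvector overlaps in \cite{CES}, and the
transfer of high moments by Gr\"onwall's inequality follows \cite{KY}.

2. \emph{Gaussian perturbation.} Partial diagonalization gives the expected number of
eigenvectors of $X+\sqrt t\,W$ in any set. The formula is classical; for closely related
uses see \cite{MO,Osm}, and the study of inverse participation ratios by a Kac--Rice formula
in \cite{FSS}. Its difficult factor is an expected determinant. We do not evaluate this
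factor, since an inequality for polynomials of one variable shows that it varies only
mildly with the eigenvectors. What remains is a Gaussian weight on a sphere, for which
concentration of measure wins as soon as $t\gg N^{-1/2}$.

3. \emph{Scaling limit.} The variances produced by Step 2 are imaginary parts of resolvent
entries of $X$. Their $\frac\alpha2$-th powers are superharmonic, and the means of these
powers are known. Green's formula then shows that the variances are H\"older continuous in
the spectral parameter, uniformly in $N$. Their limit can therefore be read off at a fixed
distance from the real axis, where \cite{BCC} applies. This is similar in spirit to the use
of near equality in Jensen's inequality in \cite{ASW}.

The results we quote from \cite{ALY,BCC,BG17} concern only resolvents and spectral
measures, and they are also inputs to \cite{ALM}. In addition, we quote the simplicity of
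the spectrum \cite{TV} to cover entry laws with atoms. No result proved in \cite{ALM} is
assumed.

Section \ref{s:results} states the theorem, and Section \ref{s:proofs} reduces it to three
propositions. Section \ref{s:prelim} lists the quoted results. The propositions are proved
in Sections \ref{s:comparison}, \ref{s:gaussian}, and \ref{s:scaling}.

\section{Results}\label{s:results}

\subsection{Definitions}

Fix $\alpha\in(0,2)$, and write $\mathbb H=\{z:\Im z>0\}$ and $[N]=\{1,\dots,N\}$. The model
is that of \cite{ALM,ALY}.

\begin{defn}
Let $Z$ be the symmetric stable variable with
$\E e^{\iu xZ}=\exp\big(-\frac{\pi|x|^\alpha}{2\sin(\pi\alpha/2)\Gamma(\alpha)}\big)$. Let
$J$ be a symmetric variable of finite variance, which may depend on $Z$. Assume that $Z+J$
is symmetric and that, for some $C_1,C_2>0$,
\begin{equation}\label{e:tail}
C_1(1+x)^{-\alpha}\le \P\big(|Z+J|\ge x\big)\le C_2(1+x)^{-\alpha},\qquad x\ge0.
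\end{equation}
An \emph{$\alpha$-L\'evy matrix} is an $N\times N$ real symmetric matrix $H$ whose entries
$(H_{ij})_{i\le j}$ are independent copies of $N^{-1/\alpha}(Z+J)$.
\end{defn}

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $H$. We take any corresponding
orthonormal eigenvectors and multiply them by independent uniform signs, obtaining
$u_1,\dots,u_N$. The signs do not affect the squared entries considered in \cite{ALM}.

We denote the limiting spectral measure of $H$ by $\mu_\alpha$, its Stieltjes transform by
$m_\alpha$, and its density by
$\varrho_\alpha(E)=\pi^{-1}\lim_{\eta\downarrow0}\Im m_\alpha(E+\iu\eta)$. Its quantiles are
$\gamma_k=\inf\{x:\mu_\alpha((-\infty,x])\ge k/N\}$. The local limit of $H$ is a random
self-adjoint operator on the Poisson weighted infinite tree \cite[Section 2.3]{BCC}. Its
diagonal resolvent entry at the root is a random analytic function
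$R_\star\colon\mathbb H\to\mathbb H$.

Throughout, $\mathcal A\subset(0,2)$ is the exceptional set of \cite{BG17,ALY}, which is also
the one in \cite{ALM}. It is countable and has no accumulation point in $(0,2)$. For
$\alpha\notin\mathcal A$ and small $|E|$, set
\begin{equation}\label{e:U}
\U_\star(E)=\lim_{\eta\downarrow0}\frac{\Im R_\star(E+\iu\eta)}{\pi\varrho_\alpha(E)}.
\end{equation}
In \cite{ALM}, $\U_\star(E)$ is defined as an arbitrary weak limit point. We will see that
the limit exists in $L^p$ for every $p<\infty$. A sequence of random vectors \emph{converges
in moments} if the expectation of every polynomial converges to that of the limit.

\subsection{Results}

\begin{thm}\label{t:main}
For each $\alpha\in(0,2)\setminus\mathcal A$ there is $c_0>0$ with the following property.
Fix $m,n\ge1$ and $E\in[-c_0,c_0]$. For each $N$, let $i_1,\dots,i_m\in[N]$ be distinct, and
let $k_1,\dots,k_n\in[N]$ be distinct, with $\gamma_{k_a}\to E$ for every $a$. Then
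\[
\big(\sqrt N\,u_{k_a}(i_b)\big)_{a\le n,\,b\le m}\longrightarrow
\big(\mathcal N_{ab}\,\U_b(E)^{1/2}\big)_{a\le n,\,b\le m}\qquad\text{in moments}.
\]
Here the $\mathcal N_{ab}$ are standard Gaussians, the $\U_b(E)$ are copies of $\U_\star(E)$,
and all these variables are independent. In particular, $\big(Nu_{k_a}(i_b)^2\big)$ converges
in moments to $\big(\mathcal N_{ab}^2\,\U_b(E)\big)$.
\end{thm}

The cases $n=1$ and $m=1$ give the two main theorems of \cite[Section 2.2]{ALM}. The joint
form is \cite[Theorem 2.10]{MY}. Those works assume that $\gamma_{k_1}\to E$ and
$|k_a-k_1|\le N^{1/2}$, which implies our hypothesis because $\varrho_\alpha$ is bounded below
near $0$. At $E=0$, the limit of $\Im R_\star(\iu\eta)$ is the reciprocal of a positive
$\frac\alpha2$-stable variable \cite[Lemma 4.3]{BCC}. Since $\E\,\U_\star(0)=1$, we also recover
the explicit law in \cite{ALM} for the median eigenvector: $\U_\star(0)$ is distributed as
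$(\Gamma(1+2/\alpha)S)^{-1}$, where $\E e^{-xS}=e^{-x^{\alpha/2}}$.

\section{Proofs of main results}\label{s:proofs}

We state one proposition for each of the three steps, and then deduce Theorem \ref{t:main}.

\subsection{Notation}

Fix $\alpha\notin\mathcal A$. The constants $c,C>0$ may change between occurrences and may
depend on any fixed parameter, but not on $N$, which is assumed large. An event holds
\emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-D})$ for
every $D$, uniformly in any indices or spectral parameters involved. We write $\xi\prec\zeta$ if
$|\xi|\le N^\eps\zeta$ w.o.p.\ for every $\eps>0$. The operator norm is $\|\cdot\|$, and the
Euclidean or Hilbert--Schmidt norm is $\|\cdot\|_2$.

As in \cite[Section 3]{ALY}, fix $\nu$ and $\rho$ with
\begin{equation}\label{e:parameters}
0<\rho<\nu<\frac12,\qquad \frac1{4-\alpha}<\nu<\frac1{4-2\alpha},\qquad
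\alpha\rho<(2-\alpha)\nu .
\end{equation}
Split $H=X+A$, where $A_{ij}=H_{ij}\one_{|H_{ij}|<N^{-\nu}}$. Let $W$ be an independent GOE
matrix with $\E W_{ij}^2=(1+\one_{i=j})/N$. For $s\in[0,1]$, set
\begin{equation}\label{e:Hs}
H^s=X+sA+\sqrt{(1-s^2)t}\;W,\qquad t=\frac{N\,\E A_{11}^2}{\P(|H_{11}|<N^{-\rho})}.
\end{equation}
Thus $H^1=H$ and $H^0=X+\sqrt t\,W$. By \eqref{e:tail},
\[
t\asymp N^{-(2-\alpha)\nu}=N^{\kappa-1/2},\qquad \kappa=\tfrac12-(2-\alpha)\nu\in(0,\tfrac12).
\]
We fix $\delta\in(0,\kappa)$, and then $c_0>0$, small enough for the results of Section
\ref{s:prelim} to apply. The spectral domains we use are
\[
\D=\{E+\iu\eta:|E|\le4c_0,\ 2N^{\delta-1/2}\le\eta\le4c_0\},\qquad
\D'=\{E+\iu\eta:|E|\le8c_0,\ N^{\delta-1/2}\le\eta\le8c_0\}.
\]
Let $R(z)=(X-z)^{-1}$ and $m_N(z)=N^{-1}\Tr R(z)$. For $\bz=(z_1,\dots,z_p)\in\D^p$, define
\[
Y_i(z)=\Im R_{ii}(z),\qquad \sigma_i(z)=\Big(\frac{Y_i(z)}{\Im m_N(z)}\Big)^{1/2},\qquad
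\tau(\bz)=\E\prod_{r=1}^p\Big(\frac{Y_1(z_r)}{\Im m_\alpha(z_r)}\Big)^{1/2}.
\]
For real arguments, $\tau(E_1,\dots,E_p)$ means $\tau(E_1+\iu t,\dots,E_p+\iu t)$.

Let $g$ be a standard Gaussian vector in $\R^N$. For a symmetric matrix $M$ with eigenvalues
$\lambda_k$ and orthonormal eigenvectors $u_k$, and for $\bk\in[N]^p$ (repetitions allowed), put
\[
T_{\bk}(M)=\frac1N\sum_{i=1}^N\prod_{r=1}^p\sqrt N\,u_{k_r}(i),\qquad
\fg_{\bk}=\E\prod_{r=1}^p g_{k_r}.
\]

\begin{defn}
A random symmetric matrix $M$ satisfies the \emph{moment estimate of order $p$} on an interval
$I$ if there is $c>0$ such that, w.o.p.,
\begin{equation}\label{e:momentestimate}
\big|T_{\bk}(M)-\tau(\lambda_{k_1},\dots,\lambda_{k_p})\,\fg_{\bk}\big|\le N^{-c}
\quad\text{for all $\bk\in[N]^p$ with $\lambda_{k_1},\dots,\lambda_{k_p}\in I$}.
\end{equation}
\end{defn}

\subsection{The three steps}

Fix $p\ge1$.

\begin{prop}[Comparison]\label{p:comparison}
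If $H^0$ satisfies the moment estimate of order $p$ on $[-3c_0,3c_0]$, then $H$ satisfies it on
$[-2c_0,2c_0]$.
\end{prop}

\begin{prop}[Gaussian perturbation]\label{p:gaussian}
The matrix $H^0$ satisfies the moment estimate of order $p$ on $[-3c_0,3c_0]$.
\end{prop}

\begin{prop}[Scaling limit]\label{p:scaling}
There is $\theta\in(0,1)$ such that the following hold.
\begin{enumerate}
\item On $\D^p$ we have $0\le\tau\le C$ and
$|\tau(\bz)-\tau(\bz')|\le C\sum_r|z_r-z_r'|^\theta$.
\item W.o.p., $\big|N^{-1}\sum_i\prod_r\sigma_i(z_r)-\tau(\bz)\big|\le N^{-c}$ for all
$\bz\in\D^p$.
\item For $|E|\le 4c_0$, the limit \eqref{e:U} exists in every $L^q$, $q<\infty$, and
$\tau(E,\dots,E)\to\E\,\U_\star(E)^{p/2}$ as $N\to\infty$.
\end{enumerate}
\end{prop}

The proof of Proposition \ref{p:scaling} does not use the other two propositions.

\subsection{Proof of Theorem \ref{t:main}}

Changing one row and column of $H$ changes the number of eigenvalues below a given point by at
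most two. By the bounded differences inequality and Lemma \ref{l:limit}, the fraction of
eigenvalues below a fixed $x$ is therefore $\mu_\alpha((-\infty,x])+o(1)$ w.o.p. The density
$\varrho_\alpha$ is bounded below near $E$, by \eqref{e:malpha}. Hence, for each fixed $\eps>0$,
\begin{equation}\label{e:location}
\max_a|\lambda_{k_a}-E|\le\eps\qquad\text{w.o.p.}
\end{equation}

Fix integers $d_{ab}\ge0$, and let $P_b(i)=\prod_a(\sqrt Nu_{k_a}(i))^{d_{ab}}$ and
$p_b=\sum_ad_{ab}$. Then $|P_b(i)|\le N^C$ always, and $P_b(i)\prec1$ by \eqref{e:location} and
\eqref{e:deloc}. The spectrum of $H$ is simple w.o.p.\ (Lemma \ref{l:simple}), and on this event
the coordinates of the eigenvectors are jointly exchangeable. So we may average over all
distinct $i_1,\dots,i_m$. The tuples with a repeated index form a fraction $O(1/N)$ of $[N]^m$,
and therefore
\begin{equation}\label{e:exchange}
\E\prod_{b=1}^mP_b(i_b)=\E\prod_{b=1}^m\Big(\frac1N\sum_{i=1}^NP_b(i)\Big)+o(1).
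\end{equation}
The $b$-th factor on the right is $T_{\bk}(H)$, where $\bk$ lists each $k_a$ exactly $d_{ab}$
times. By the three propositions and \eqref{e:location}, w.o.p.\ it equals
\[
\E\big[\U_\star(E)^{p_b/2}\big]\prod_a\E\,\mathcal N_{ab}^{d_{ab}}+O(\eps^\theta)+o(1).
\]
Letting $N\to\infty$ and then $\eps\to0$ in \eqref{e:exchange} proves the theorem. \qed

\section{Preliminary results}\label{s:prelim}

\subsection{The limiting resolvent}

Note that $\P(|Z+J|>x)\sim x^{-\alpha}$, since $J$ has finite variance.

\begin{lem}[{\cite[Sections 1, 2, and 4]{BCC}}]\label{l:limit}
For fixed $z\in\mathbb H$, the entry $(H-z)^{-1}_{11}$ converges in law to $R_\star(z)$. The
expected empirical spectral measure of $H$ converges weakly to $\mu_\alpha$, which has a bounded
density, and $m_\alpha(z)=\E R_\star(z)$.
\end{lem}

Set $Y_\star=\Im R_\star$ and $\phi(z)=\E\,Y_\star(z)^{\alpha/2}$.

\begin{lem}[\cite{BG17}]\label{l:phi}
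For $z,w\in\mathbb H$ close to $0$, we have $\phi(z)\ge c$ and $|\phi(z)-\phi(w)|\le C|z-w|$.
\end{lem}

\begin{proof}
We read this off from \cite{BG17}, in the same way as \cite[Appendix A]{ALM}. For $x,y\ge0$, let
$\Omega_z(x+\iu y)=\Gamma(1-\frac\alpha2)\,\E\big(-\iu xR_\star(z)+\iu y\overline{R_\star(z)}\big)^{\alpha/2}$.
Then $\Omega_z(e^{\iu\pi/4})$ is a constant multiple of $\phi(z)$. In \cite{BG17} these functions
are placed in a Banach space whose norm dominates the supremum over the quarter circle, and maps
$G_z$ are given with the following properties for small $z$.
\begin{itemize}
\item $\Omega_z=G_z(\Omega_z)$, $\Omega_z(e^{\iu\pi/4})\ge c$, and $\Omega_z$ tends to a limit
$\Omega_0$ as $z\to0$ \cite[Proposition 3.3 and its proof]{BG17}.
\item $\|f-\Omega_z\|\le C\|f-G_z(f)\|$ whenever $\|f-\Omega_z\|\le c$
\cite[Proposition 3.4]{BG17}.
\item $(z,f)\mapsto G_z(f)$ is continuously differentiable near $(0,\Omega_0)$, for $\Im z\ge0$
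\cite[Lemma 4.2]{BG17}.
\end{itemize}
Hence $\|\Omega_w-\Omega_z\|\le C\|G_w(\Omega_w)-G_z(\Omega_w)\|\le C|z-w|$.
\end{proof}

By Jensen's inequality $\Im m_\alpha\ge\phi^{2/\alpha}$. The two lemmas thus give
\begin{equation}\label{e:malpha}
c\le\Im m_\alpha(E+\iu\eta)\le C\qquad\text{for }|E|\le8c_0,\ 0<\eta\le8c_0.
\end{equation}

\subsection{The matrix $X$}

\begin{lem}[{\cite[Theorems 3.5 and 7.6]{ALY}}]\label{l:locallaw}
W.o.p., for all $z\in\D'$,
\[
|m_N(z)-m_\alpha(z)|\le N^{-c},\qquad \max_i|R_{ii}(z)|\le(\log N)^C.
\]
Moreover, $|\E\,Y_1(z)^{\alpha/2}-\phi(z)|\le N^{-c}$ for all $z\in\D'$.
\end{lem}

The last bound is the case $u=e^{\iu\pi/4}$ of \cite[Theorem 7.6]{ALY}. We also need a standard
concentration estimate (compare \cite[Appendix C]{BG13}).

\begin{lem}\label{l:concentration}
If $f\colon\R^p\to\R$ is $L$-Lipschitz in each variable and $z_1,\dots,z_p\in\D'$, then
\[
\frac1N\sum_if\big(Y_i(z_1),\dots,Y_i(z_p)\big)-\E f\big(Y_1(z_1),\dots,Y_1(z_p)\big)
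\prec LN^{-\delta}.
\]
\end{lem}

\begin{proof}
Changing one row and column of $X$ changes $R(z)$ by a matrix of rank at most $2$ and norm at most
$2/\Im z$. So the new values $Y_i'$ satisfy
\begin{equation}\label{e:rank}
\sum_i|Y_i(z)-Y_i'(z)|\le \frac4{\Im z}\le4N^{1/2-\delta}.
\end{equation}
Now apply the bounded differences inequality to the $N$ independent vectors $(X_{ij})_{j\le i}$.
\end{proof}

\subsection{The matrices $H^s$}

\begin{lem}[{\cite[Theorem 3.16]{ALY}}]\label{l:resolvent}
Let $G^s(z)=(H^s-z)^{-1}$ and $\eps>0$. Uniformly in $s\in[0,1]$, w.o.p.\ we have
$\max_{i,j}|G^s_{ij}(E+\iu\eta)|\le N^\eps$ for all $|E|\le8c_0$ and $N^{\eps-1}\le\eta\le8c_0$.
\end{lem}

The identity $\sum_j|G^s_{ij}|^2=\Im G^s_{ii}/\eta$ gives
$|\partial_\eta G^s_{ij}|\le\eta^{-1}\max_l|G^s_{ll}|$, so $\eta\max_{i,j}|G^s_{ij}|$ is
nondecreasing in $\eta$. Also, the eigenvectors of $H^s$ obey
$Nu_k(i)^2\le\Im G^s_{ii}(\lambda_k+\iu/N)$. Therefore
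\begin{equation}\label{e:deloc}
\sup_{|E|\le8c_0}\max_{i,j}|G^s_{ij}(E+\iu/N)|\prec1,\qquad
\max_{k:\,|\lambda_k|\le8c_0}\max_i\,Nu_k(i)^2\prec1.
\end{equation}

\begin{lem}[{\cite[Theorem 1.3]{TV}}]\label{l:simple}
If the entries of a real symmetric matrix on and above the diagonal are independent copies of a
fixed nonconstant random variable, then its spectrum is simple w.o.p.
\end{lem}

No moment assumption is needed here, so the lemma applies to $N^{1/\alpha}H$.

\section{Comparison}\label{s:comparison}

In this section we prove Proposition \ref{p:comparison}.

\subsection{A nonnegative observable}

Fix $\bE\in[-2c_0,2c_0]^p$. Let $e_1,\dots,e_N$ be the standard basis, and consider the
deterministic tensor
\[
\T=N^{p/2-1}\sum_ie_i^{\otimes p}-\tau(\bE)\,\E\big[g^{\otimes p}\big].
\]
By rotation invariance of $g$, we have
$\langle\T,u_{k_1}\otimes\dots\otimes u_{k_p}\rangle=T_{\bk}(M)-\tau(\bE)\fg_{\bk}$ for the
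eigenvectors of any symmetric $M$. With $B_r=N^{-1}\Im(M-E_r-\iu/N)^{-1}$, define
\begin{equation}\label{e:F}
F(M)=\big\langle\T,(B_1\otimes\dots\otimes B_p)\T\big\rangle
=\sum_{\bk\in[N]^p}\frac{\big(T_{\bk}(M)-\tau(\bE)\fg_{\bk}\big)^2}
{\prod_r\big(1+N^2(\lambda_{k_r}-E_r)^2\big)}.
\end{equation}

It suffices to prove that $F(H)\prec N^{-\omega}$ for some $\omega>0$, uniformly in $\bE$. Indeed,
this bound then holds simultaneously for all $\bE$ with coordinates in $N^{-1}\mathbb Z$. Given
$\bk$ with all $|\lambda_{k_r}|\le2c_0$, choose such an $\bE$ with $|\lambda_{k_r}-E_r|\le1/N$ for
all $r$. Keeping one term in \eqref{e:F} gives $(T_{\bk}(H)-\tau(\bE)\fg_{\bk})^2\le2^pF(H)$, and
\eqref{e:momentestimate} follows from Proposition \ref{p:scaling}(1).

The entries of $\E[g^{\otimes p}]$ are nonnegative and sum to $\E(\sum_ig_i)^p\le CN^{p/2}$. So the
absolute values of the entries of $\T$ sum to at most $CN^{p/2}$, and for arbitrary matrices $B_r$,
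\begin{equation}\label{e:multilinear}
\big|\big\langle\T,(B_1\otimes\dots\otimes B_p)\T\big\rangle\big|
\le C\prod_r\Big(N\max_{i,j}|(B_r)_{ij}|\Big).
\end{equation}

We first bound $F(H^0)$. By \eqref{e:deloc}, the entries of $B_r$ are $\prec N^{-1}$. The eigenvalues
with $|\lambda_k-E_r|>N^{-1/4}$ contribute a matrix of norm at most $N^{-3/2}$ to $B_r$. By
\eqref{e:multilinear}, discarding them changes $F(H^0)$ by $\prec N^{-1/2}$. In the remaining terms of
\eqref{e:F} the numerator is w.o.p.\ at most $N^{-c}$, by the hypothesis on $H^0$ and Proposition
\ref{p:scaling}(1). The weights sum to at most $\prod_r\Tr B_r\prec1$. In view of
\eqref{e:parameters}, we may thus fix $\omega>0$ such that
\begin{equation}\label{e:omega}
F(H^0)\le N^{-\omega}\ \text{ w.o.p.},\qquad
5\omega<\min\big\{\rho,\ (4-\alpha)\nu-1,\ (2-\alpha)\nu-\alpha\rho\big\}.
\end{equation}

\subsection{Interpolation}

Fix an integer $q\ge1$ and let $\Psi=(F+N^{-\omega})^q$. We will show that
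\begin{equation}\label{e:gronwall}
\Big|\frac{d}{ds}\E\Psi(H^s)\Big|\le C\,\E\Psi(H^s),\qquad 0\le s<1.
\end{equation}
Gr\"onwall's inequality then gives $\E F(H)^q\le C\,\E\Psi(H^0)\le CN^{-q\omega}$. Since $q$ is
arbitrary, this yields $F(H)\prec N^{-\omega}$ and completes the proof.

Let $\Theta(M)=1+\max_{r,i,j}|(M-E_r-\iu/N)^{-1}_{ij}|$, and let $\partial_{ab}$ be the derivative in
the variable $M_{ab}=M_{ba}$. The resolvent identity and \eqref{e:multilinear} give
$|\partial_{ab}^lF|\le C\Theta^{p+l}$, and hence
\begin{equation}\label{e:derivatives}
|\partial_{ab}^l\Psi|\le C\big(N^\omega\Theta^{p+1}\big)^l\,\Psi,\qquad 1\le l\le4.
\end{equation}
We always have $\Theta\le N+1$ and $N^{-q\omega}\le\Psi\le N^C$. Consequently, the complements of
events of overwhelming probability can be ignored in the expectations below. Put
$K=N^{5\omega}\,\E\Psi(H^s)$.

Fix $a\le b$ and write $h=H^s_{ab}$. Let $M_x$ be $H^s$ with its $(a,b)$ and $(b,a)$ entries replaced
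by $x$, and let $\psi(x)=\Psi(M_x)$. The family $(M_x)$ is independent of $(H_{ab},W_{ab})$. By
Gaussian integration by parts, $\frac d{ds}\E\Psi(H^s)$ is the sum over $a\le b$ of
\begin{equation}\label{e:oneentry}
\E\big[A_{ab}\psi'(h)\big]-(1+\one_{a=b})\frac{st}N\,\E\big[\psi''(h)\big].
\end{equation}

Let $I=[-2N^{-\rho},2N^{-\rho}]$, so that $\P(h\in I)\ge1/2$. The resolvent identity gives
$\Theta(M_x)\le\Theta(M_h)+2|x-h|\Theta(M_h)\Theta(M_x)$. By \eqref{e:deloc}, it follows that
$\one_{h\in I}\sup_{x\in I}\Theta(M_x)\prec1$, and by independence we may drop the indicator. Since
$\omega<\rho$, the case $l=1$ of \eqref{e:derivatives} now shows that w.o.p.\ $\log\psi$ varies by
$o(1)$ on $I$. In particular, $\E\psi(0)\le2\,\E[\psi(0)\one_{h\in I}]\le C\,\E\Psi(H^s)$. Using
\eqref{e:derivatives} again, we get
\begin{equation}\label{e:supbound}
\E\sup_{x\in I}|\psi^{(l)}(x)|\le CK,\qquad 1\le l\le4.
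\end{equation}

Let $\chi=\one_{|H_{ab}|<N^{-\rho}}$, and split the second term of \eqref{e:oneentry} according to the
value of $\chi$. By \eqref{e:tail} and Chernoff's bound, w.o.p.\ at most $CN^{1+\alpha\rho}$ pairs
$(a,b)$ have $\chi=0$. By \eqref{e:deloc} and \eqref{e:derivatives}, their total contribution is
$O(KtN^{\alpha\rho})$.

If $A_{ab}\ne0$ then $\chi=1$, and if $\chi=1$ then w.o.p.\ $h\in I$. So we can expand the other terms
around $0$ and use \eqref{e:supbound}. The odd terms vanish, because $(A_{ab},h,\chi)$ has the same law
as $(-A_{ab},-h,\chi)$. Since $\E[A_{ab}h]=s\,\E A_{ab}^2$, we obtain
\begin{align*}
\E\big[A_{ab}\psi'(h)\big]&=s\,\E[A_{ab}^2]\,\E\psi''(0)+O\big(K\,\E|A_{ab}h^3|\big),\\
\frac{st}N\,\E\big[\chi\psi''(h)\big]&=\frac{st}N\,\E[\chi]\,\E\psi''(0)
+O\Big(\frac{Kt}N\,\E[\chi h^2]\Big).
\end{align*}
The two leading terms are equal, by the definition of $t$. They cancel in \eqref{e:oneentry} when
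$a\ne b$, and the $N$ diagonal pairs leave $O(Kt)$ in total. For the errors, $A_{ab}X_{ab}=0$ and
\eqref{e:tail} give
\[
\E|A_{ab}h^3|\le C\Big(\E A_{ab}^4+\frac{t^2}{N^2}\Big)\le C\Big(tN^{-1-2\nu}+\frac{t^2}{N^2}\Big),
\qquad \E[\chi h^2]\le\frac CN.
\]
Summing over $a\le b$ bounds the left side of \eqref{e:gronwall} by
$CK(tN^{1-2\nu}+tN^{\alpha\rho})$. As $t\asymp N^{-(2-\alpha)\nu}$, this is at most
$C\,\E\Psi(H^s)$ by \eqref{e:omega}. \qed

\section{Gaussian perturbation}\label{s:gaussian}

In this section we prove Proposition \ref{p:gaussian}. The two lemmas below do not involve L\'evy
matrices. Throughout, $n$ is a fixed integer.

\subsection{Counting eigenvectors}

A \emph{frame} is an $N\times n$ matrix $U$ with $U^\top U=\mathrm{Id}$, and $dU$ denotes the uniform
measure on frames. An \emph{eigenframe} of $M$ is a pair $(\Lambda,U)$, where $U$ is a frame,
$\Lambda=\diag(\Lambda_1,\dots,\Lambda_n)$, and $MU=U\Lambda$. A matrix with simple spectrum has at most
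$(2N)^n$ eigenframes.

Let $V$ be a deterministic symmetric $N\times N$ matrix. For each symmetric $n\times n$ matrix $S$,
define a probability measure on frames by
\[
\mathsf P_S(dU)\propto\exp\Big(-\frac N{2t}\|VU-US\|_2^2\Big)\,dU.
\]
Let $\Xi$ be a symmetric $n\times n$ matrix, independent of everything else, with density proportional
to $\exp(-N\|\Xi\|_2^2/t)$. Set
\[
S(\Lambda,U)=\tfrac12\big(\Lambda+U^\top VU\big)+\Xi .
\]

\begin{lem}\label{l:count}
Let $\mathcal B$ be a measurable set of pairs $(S,U)$, with sections
$\mathcal B_S=\{U:(S,U)\in\mathcal B\}$. The probability that $V+\sqrt t\,W$ has an eigenframe with
$(S(\Lambda,U),U)\in\mathcal B$ is at most
\[
CN^n\big(1+\|V\|\sqrt{N/t}\,\big)^{2n^2}\sup_S\mathsf P_S(\mathcal B_S).
\]
\end{lem}

\begin{proof}
Complete $U$ to an orthogonal matrix $(U,U_\perp)$, and let $V_U=U_\perp^\top VU_\perp$. The matrices
with eigenframe $(\Lambda,U)$ are $M=U\Lambda U^\top+U_\perp M'U_\perp^\top$, with $M'$ symmetric. Up to
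a constant, the Jacobian of $(\Lambda,U,M')\mapsto M$ is
\[
\prod_{a<b}|\Lambda_a-\Lambda_b|\prod_a|\det(M'-\Lambda_a)|.
\]
Indeed, this is the ratio of the Vandermonde determinants in Weyl's integration formulas for $M$ and
$M'$. The density of $V+\sqrt t\,W$ is proportional to $\exp(-\frac N{4t}\|M-V\|_2^2)$, and
\[
\|M-V\|_2^2=\|\Lambda-U^\top VU\|_2^2+2\|U_\perp^\top VU\|_2^2+\|M'-V_U\|_2^2.
\]
For $S=S(\Lambda,U)$, the parallelogram law gives
\[
\|\Lambda-U^\top VU\|_2^2+2\|U_\perp^\top VU\|_2^2+4\|\Xi\|_2^2
=2\|VU-US\|_2^2+2\|S-\Lambda\|_2^2 .
\]
We change variables from $\Xi$ to $S$ and integrate out $M'$. The expected number of eigenframes with
$(S(\Lambda,U),U)\in\mathcal B$ becomes
\begin{equation}\label{e:count}
\iint w(\Lambda,S)\int_{\mathcal B_S}D_\Lambda(U)\,\mathsf P_S(dU)\,d\Lambda\,dS,\qquad
D_\Lambda(U)=\E\prod_a\big|\det(V_U+\sqrt t\,W'-\Lambda_a)\big|.
\end{equation}
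Here $w\ge0$ does not depend on $\mathcal B$, and $W'$ is a principal minor of $W$ of size $N-n$. By
orthogonal invariance of $W'$, the value $D_\Lambda(U)$ does not depend on the choice of $U_\perp$.

We claim that any two frames $U,\widetilde U$ satisfy
\begin{equation}\label{e:ratio}
D_\Lambda(\widetilde U)\le L\,D_\Lambda(U),\qquad L=C\big(1+\|V\|\sqrt{N/t}\,\big)^{2n^2}.
\end{equation}
Choose $U_\perp$ and $\widetilde U_\perp$ with the same first $N-2n$ columns. Then
$B=V_{\widetilde U}-V_U$ vanishes outside $n$ rows and $n$ columns, so it has rank at most $2n$, and
$\|B\|_2\le C\|V\|$. We may assume $B\ne0$. The component of $\sqrt t\,W'$ along $B$ is $\xi B/x$, where
$\xi$ is a standard Gaussian and $x=\|B\|_2\sqrt{N/(2t)}$. Condition on the orthogonal component, which
is independent of $\xi$. The product of the determinants for $U$ is then a polynomial $Q(\xi)$ of degree
at most $2n^2$, and the product for $\widetilde U$ is $Q(\xi+x)$. All norms on polynomials of this degree
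are equivalent, so
\[
\E|Q(\xi+x)|\le\sum_{j\le2n^2}\frac{x^j}{j!}\,\E|Q^{(j)}(\xi)|\le C(1+x)^{2n^2}\,\E|Q(\xi)|.
\]
This proves \eqref{e:ratio}.

By \eqref{e:ratio}, the inner integral in \eqref{e:count} is at most
$L\,\mathsf P_S(\mathcal B_S)\int D_\Lambda\,d\mathsf P_S$. So \eqref{e:count} is at most
$L\sup_S\mathsf P_S(\mathcal B_S)$ times the expected number of all eigenframes, which is at most
$(2N)^n$.
\end{proof}

\subsection{Concentration on the sphere}

We compare a Gaussian weight on the sphere with the law of the direction of a Gaussian vector. The same
comparison is used in statistics to simulate the Bingham distribution \cite{KGM}.

\begin{lem}\label{l:sphere}
Let $y$ be a centered Gaussian vector in $\R^N$ whose covariance $\Sigma>0$ satisfies $\Tr\Sigma=1$ and
$\|\Sigma\|\le1/\ell$, where $\ell$ is sufficiently large. Let $\mathcal L\subset\R^N$ be a subspace of
codimension at most $n$, and let $v$ have density proportional to $\exp(-\frac12v^\top\Sigma^{-1}v)$ on
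the unit sphere of $\mathcal L$. Then for every $1$-Lipschitz $\Phi\colon\R^N\to\R$ and $\eps>0$,
\[
\P\big(|\Phi(v)-\E\Phi(y)|>\eps\big)\le C\exp\big(CN/\ell-c\,\ell\eps^2\big).
\]
The constants depend only on $n$.
\end{lem}

\begin{proof}
Note that $\ell\le N$. Let $d=\dim\mathcal L$, and let $\Pi$ be the orthogonal projection onto
$\Sigma^{-1/2}\mathcal L$. Write $y=\Sigma^{1/2}g$ and $y'=\Sigma^{1/2}\Pi g$. Since
$\E\|y\|_2^2=1$ and $\operatorname{Var}\|y\|_2^2=2\Tr\Sigma^2\le2/\ell$, we have
\begin{equation}\label{e:yprime}
\E\|y-y'\|_2^2\le n/\ell,\qquad \E\big|\|y'\|_2-1\big|\le C\ell^{-1/2}.
\end{equation}
The unit vector $v'=y'/\|y'\|_2$ satisfies
\[
|\Phi(v')-\E\Phi(y)|\le\big|\|y'\|_2-1\big|+|\Phi(y')-\E\Phi(y)|.
\]
The right side is a $2\ell^{-1/2}$-Lipschitz function of $g$. Its mean is $O(\ell^{-1/2})$, by
\eqref{e:yprime} and the bound $\operatorname{Var}\Phi(y)\le1/\ell$. By Gaussian concentration, it exceeds
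$\eps$ with probability at most $Ce^{-c\ell\eps^2}$.

It remains to bound the density of $v$ with respect to the law of $v'$. The vector $y'$ has density
proportional to $\exp(-\frac12x^\top\Sigma^{-1}x)$ on $\mathcal L$. Put $r(x)=x^\top\Sigma^{-1}x/d$. In
polar coordinates, we see that $v'$ has density proportional to $r^{-d/2}$ on the sphere. So the relative
density is $\varphi/\E\varphi(v')$, where
\[
\varphi=\exp\Big(-\frac d2\,(r-1-\log r)\Big)\le1.
\]
Now $r(v')=\|\Pi g\|_2^2/(d\|y'\|_2^2)$, and $\|\Pi g\|_2^2$ has mean $d$ and variance $2d$. By
\eqref{e:yprime}, $|r(v')-1|\le C\ell^{-1/2}$ with probability at least $1/2$. Hence
$\E\varphi(v')\ge\frac12e^{-CN/\ell}$, and the relative density is at most $2e^{CN/\ell}$.
\end{proof}

\subsection{Proof of Proposition \ref{p:gaussian}}

We condition on $X$ and take $V=X$. We may assume that the events in Lemma \ref{l:locallaw} and
Proposition \ref{p:scaling}(2) hold. By \eqref{e:tail}, we may also assume $\|X\|\le\exp(N^{1/4})$.

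Fix $n\le p$ and $\mathbf a\in[n]^p$; there are finitely many choices. Let $[x]$ denote the point of
$[-N^{\kappa/(4p)},N^{\kappa/(4p)}]$ closest to a real number $x$, and define
\[
\Phi(U)=\frac1N\sum_{i=1}^N\prod_{r=1}^p\big[\sqrt N\,U_{ia_r}\big],\qquad U\in\R^{N\times n}.
\]
This function is $pN^{\kappa/4}$-Lipschitz for $\|\cdot\|_2$. By \eqref{e:deloc}, w.o.p.\ the truncation
has no effect on eigenvectors of $H^0$ with eigenvalues in $[-3c_0,3c_0]$. It therefore suffices to show
that, w.o.p., all eigenframes of $H^0$ with $\|\Lambda\|\le3c_0$ satisfy
\begin{equation}\label{e:goal}
\Phi(U)=\tau(\Lambda_{a_1},\dots,\Lambda_{a_p})\,\fg_{\mathbf a}+O(N^{-c}).
\end{equation}

We first show that $\Phi$ concentrates under $\mathsf P_S$ when $\|S\|\le4c_0$. Write
$S=O\diag(x_1,\dots,x_n)O^\top$ with $O$ orthogonal. Under $\mathsf P_S$, the columns $v_1,\dots,v_n$ of
$UO$ have density proportional to $\prod_b\exp(-\frac N{2t}\|(X-x_b)v_b\|_2^2)$ on frames. We have
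$c\le\Im m_N\le C$ on $\D$, and $\Im m_N(x_b+\iu\eta)/\eta$ is continuous and strictly decreasing in
$\eta$. So there is a unique $z_b=x_b+\iu\eta_b\in\D$ with $\eta_b=t\Im m_N(z_b)$, and
$\eta_b\asymp t$. Put
\[
\Sigma_b=\frac tN\big((X-x_b)^2+\eta_b^2\big)^{-1}=\frac{\Im R(z_b)}{N\Im m_N(z_b)}.
\]
Then $\Tr\Sigma_b=1$, $\|\Sigma_b\|\le C/(Nt)$, and $N(\Sigma_b)_{ii}=\sigma_i(z_b)^2$. Given the other
columns, $v_b$ has the law in Lemma \ref{l:sphere}, where $\Sigma=\Sigma_b$, the subspace $\mathcal L$ is
their orthogonal complement, and $\ell\asymp Nt\asymp N^{1/2+\kappa}$. For $\eps=N^{-\kappa/2}$, the bound
in that lemma is $C\exp(CN^{1/2-\kappa}-cN^{1/2})$.

Let $y_1,\dots,y_n$ be independent centered Gaussian vectors with covariances $\Sigma_b$. Let $\Phi_b$ be
the expectation over these vectors of $\Phi\big((v_1,\dots,v_b,y_{b+1},\dots,y_n)O^\top\big)$. Then
$\Phi_n=\Phi(U)$, while $\Phi_0=\Phi_0(S)$ does not depend on $U$. Applying Lemma \ref{l:sphere}
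conditionally to each difference $\Phi_b-\Phi_{b-1}$ gives
\[
\mathsf P_S\big(|\Phi(U)-\Phi_0(S)|>npN^{-\kappa/4}\big)\le\exp(-cN^{1/2}),\qquad\|S\|\le4c_0 .
\]

The prefactor in Lemma \ref{l:count} is at most $\exp(CN^{1/4})$. Moreover, w.o.p.\ $\|W\|\le3$ and
$\|\Xi\|\le\sqrt t$, and then every eigenframe satisfies
\begin{equation}\label{e:SLambda}
\|S(\Lambda,U)-\Lambda\|=\big\|\Xi-\tfrac12\sqrt t\,U^\top WU\big\|\le3\sqrt t .
\end{equation}
Thus Lemma \ref{l:count} shows that, w.o.p., every eigenframe with $\|\Lambda\|\le3c_0$ has
$\Phi(U)=\Phi_0(S)+O(N^{-\kappa/4})$, where $S=S(\Lambda,U)$.

It remains to compute $\Phi_0(S)$. Since $\sigma_i\le(\log N)^C$, removing the truncation from this
Gaussian expectation costs $O(N^{-1})$. By Proposition \ref{p:scaling}(2),
\begin{align*}
\Phi_0(S)&=\sum_{\mathbf b\in[n]^p}\fg_{\mathbf b}\Big(\prod_rO_{a_rb_r}\Big)
\frac1N\sum_i\prod_r\sigma_i(z_{b_r})+O(N^{-1})\\
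&=\sum_{\mathbf b\in[n]^p}\fg_{\mathbf b}\Big(\prod_rO_{a_rb_r}\Big)
\tau(z_{b_1},\dots,z_{b_p})+O(N^{-c}).
\end{align*}
The $(a,b)$ entry of $(S-\Lambda)O$ is $(x_b-\Lambda_a)O_{ab}$. So \eqref{e:SLambda} and $|O_{ab}|\le1$
give $|O_{ab}|\,|z_b-\Lambda_a-\iu t|^\theta\le Ct^{\theta/2}$. By Proposition \ref{p:scaling}(1), we may
therefore replace $\tau(z_{b_1},\dots,z_{b_p})$ by $\tau(\Lambda_{a_1},\dots,\Lambda_{a_p})$ in each term,
at a cost $O(t^{\theta/2})$. Finally, $\sum_{\mathbf b}\fg_{\mathbf b}\prod_rO_{a_rb_r}=\fg_{\mathbf a}$ by
rotation invariance. This proves \eqref{e:goal}. \qed

\section{Scaling limit}\label{s:scaling}

In this section we prove Proposition \ref{p:scaling}. We write $\beta=\alpha/2\in(0,1)$ and $\eta=\Im z$.

\subsection{Moment bounds}

As observed in \cite{BG17}, a lower bound on the $\beta$-th moment of $Y_1$ leads to upper bounds on all
of its moments.

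\begin{lem}\label{l:moments}
For each fixed $q\ge1$, we have $\E Y_1(z)^q\le C$ on $\D'$.
\end{lem}

\begin{proof}
By Lemmas \ref{l:phi} and \ref{l:locallaw} and \eqref{e:malpha}, we have $\E Y_1^\beta\ge c$ and
$\E Y_1=\E\Im m_N\le C$. The Paley--Zygmund inequality gives $\E\min(Y_1,1)\ge c$. Let $B$ be the imaginary
part of the resolvent of the minor $(X_{jl})_{j,l\ge2}$. By Lemma \ref{l:concentration} and \eqref{e:rank},
w.o.p.\ $\sum_j\min(B_{jj},1)\ge cN$. So for some $c_1>0$, w.o.p.\ at least $c_1N$ indices $j$ have
$B_{jj}\ge c_1$. The matrix $B$ is positive and independent of the first row of $X$, and the Schur
complement formula gives
\[
\frac1{Y_1}\ge\sum_{j\ge2}X_{1j}^2B_{jj}+\sum_{j,l\ge2,\ j\ne l}X_{1j}X_{1l}B_{jl}.
\]

Let $1\le y\le(\log N)^C$. The first sum is at least $2/y$ if one of these $c_1N$ indices has
$X_{1j}^2\ge2/(c_1y)$. By \eqref{e:tail}, this fails with probability at most $\exp(-cy^\beta)$. In the
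second sum we may discard the entries with $|X_{1j}|>N^{\delta/4}$, outside an event of probability
$CN^{-\alpha\delta/4}$. The truncated entries are independent and symmetric, with variance at most
$CN^{\delta/2-1}$. Since $\|B\|_2^2\le N\eta^{-2}\le N^{2-2\delta}$, the truncated sum has second moment at
most $CN^{-\delta}$. By Chebyshev's inequality, we conclude that
\[
\P(Y_1>y)\le\exp(-cy^\beta)+N^{-c}.
\]
The lemma follows, since $Y_1\le(\log N)^C$ w.o.p.\ and $Y_1\le N$ always.
\end{proof}

By exchangeability and the resolvent identity,
\[
\E\big|R_{11}(z)-(H-z)^{-1}_{11}\big|^2\le N^{-1}\eta^{-4}\,\E\|A\|_2^2\le t\eta^{-4}.
\]
So Lemma \ref{l:limit} gives
\begin{equation}\label{e:fixedz}
Y_1(z)\to Y_\star(z)\quad\text{in law, for each fixed }z\in\mathbb H.
\end{equation}
In particular, $\E Y_\star(E+\iu\eta)^q\le C$ for $|E|\le8c_0$ and $0<\eta\le8c_0$.

\subsection{H\"older continuity}

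\begin{lem}\label{l:holder}
There is $\theta\in(0,\frac14]$ such that $\E|Y_1(z)-Y_1(w)|\le C|z-w|^{2\theta}$ for $z,w\in\D$. The same
bound holds for $Y_\star$ on $\{|E|\le4c_0,\ 0<\eta\le4c_0\}$.
\end{lem}

\begin{proof}
Let $Y$ be $Y_1$ or $Y_\star$. It is positive and harmonic on $\mathbb H$, so
\[
-\Delta Y^\beta=\beta(1-\beta)\,Y^{\beta-2}|\nabla Y|^2 .
\]
Fix $z$, and let $\mathcal O$ be the disc of radius $\eta/2$ around it. Take a smooth $\zeta\ge0$ that is
supported in $\mathcal O$, equals $1$ on the concentric disc of radius $\eta/4$, and satisfies
$\int|\Delta\zeta|\le C$. Harnack's inequality gives $Y\asymp Y(z)$ on $\mathcal O$. Together with the mean
value property of $\nabla Y$ and Green's formula, this yields
\[
\eta^2\,Y(z)^{\beta-2}|\nabla Y(z)|^2\le C\int\zeta\,Y^{\beta-2}|\nabla Y|^2
=-\frac C{\beta(1-\beta)}\int\big(Y^\beta-\phi(z)\big)\Delta\zeta,
\]
where we used $\int\Delta\zeta=0$. On $\mathcal O$, Lemmas \ref{l:phi} and \ref{l:locallaw} bound
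$|\E Y^\beta-\phi(z)|$ by $C\eta$ if $Y=Y_\star$, and by $C\eta+N^{-c}$ if $Y=Y_1$. In the latter case
$\eta\ge1/N$, so both bounds are at most $C\eta^{4\theta}$ for a small $\theta>0$. The Cauchy--Schwarz
inequality and the moment bounds now give
\[
\E|\nabla Y(z)|\le\Big(\E\big[Y(z)^{\beta-2}|\nabla Y(z)|^2\big]\;\E\big[Y(z)^{2-\beta}\big]\Big)^{1/2}
\le C\eta^{2\theta-1}.
\]
Join $z$ to $w$ by two vertical segments and a horizontal one at height
$\max\{\Im z,\Im w,\min(|z-w|,4c_0)\}$. Integrating the gradient bound along this path proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{p:scaling}}

By Lemma \ref{l:holder} and the inequality $|\sqrt x-\sqrt y|^2\le|x-y|$, the map
$z\mapsto Y_1(z)^{1/2}$ is $\theta$-H\"older from $\D$ to $L^2$. The function $\Im m_\alpha=\E Y_\star$ is
also $\theta$-H\"older, and it obeys \eqref{e:malpha}. Part (1) now follows from H\"older's inequality and
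Lemma \ref{l:moments}.

For part (2), Lemma \ref{l:locallaw} allows us to replace $\Im m_N$ by $\Im m_\alpha$ in $\sigma_i$ at a
cost $N^{-c}$. With $\eps=\delta/(2p)$, it also allows us to replace each $Y_i$ by
$\min\{\max\{Y_i,N^{-\eps}\},N^\eps\}$ at a cost $N^{-c}$, both in the average and in $\tau$. The product
of the $p$ square roots is then $N^{\delta/4}$-Lipschitz in each $Y_i(z_r)$, so Lemma
\ref{l:concentration} gives the estimate for each fixed $\bz$. A union bound over an $N^{-10}$-net makes it
uniform, since each $Y_i$ is $N$-Lipschitz on $\D$.

For part (3), Lemma \ref{l:holder} shows that $Y_\star(E+\iu\eta)$ is Cauchy in $L^1$ as
$\eta\downarrow0$. Its moments are bounded, so it converges in every $L^q$, $q<\infty$. Now fix
$w=E+\iu\eta$ with $\eta>0$ small. By part (1), $\tau(E,\dots,E)=\tau(w,\dots,w)+O(\eta^\theta)$ for large
$N$. By \eqref{e:fixedz},
\[
\lim_{N\to\infty}\tau(w,\dots,w)=\E\Big(\frac{Y_\star(w)}{\Im m_\alpha(w)}\Big)^{p/2}.
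\]
The right side tends to $\E\,\U_\star(E)^{p/2}$ as $\eta\downarrow0$. \qed

\begin{thebibliography}{99}

\bibitem{ALM} A.~Aggarwal, P.~Lopatto, and J.~Marcinek.
Eigenvector statistics of L\'evy matrices. \emph{Ann. Probab.} 49, 2021. arXiv:2002.09355.

\bibitem{ALY} A.~Aggarwal, P.~Lopatto, and H.-T.~Yau.
GOE statistics for L\'evy matrices. \emph{J. Eur. Math. Soc.} 23:3707--3800, 2021.
arXiv:1806.07363. (Theorem numbers are those used in \cite{ALM}.)

\bibitem{ASW} M.~Aizenman, R.~Sims, and S.~Warzel.
Stability of the absolutely continuous spectrum of random Schr\"odinger operators on tree graphs.
\emph{Probab. Theory Related Fields} 136, 2006.

\bibitem{BAG} G.~Ben Arous and A.~Guionnet.
The spectrum of heavy tailed random matrices. \emph{Comm. Math. Phys.} 278, 2008.

\bibitem{BL} L.~Benigni and P.~Lopatto.
Quantitative eigenvector universality for generalized Wigner matrices. arXiv:2606.06419, 2026.

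\bibitem{BCC} C.~Bordenave, P.~Caputo, and D.~Chafa\"{\i}.
Spectrum of large random reversible Markov chains: heavy-tailed weights on the complete graph.
\emph{Ann. Probab.} 39, 2011.

\bibitem{BG13} C.~Bordenave and A.~Guionnet.
Localization and delocalization of eigenvectors for heavy-tailed random matrices.
\emph{Probab. Theory Related Fields} 157, 2013.

\bibitem{BG17} C.~Bordenave and A.~Guionnet.
Delocalization at small energy for heavy-tailed random matrices.
\emph{Comm. Math. Phys.} 354, 2017. arXiv:1603.08845.

\bibitem{BHY} P.~Bourgade, J.~Huang, and H.-T.~Yau.
Eigenvector statistics of sparse random matrices. \emph{Electron. J. Probab.} 22, 2017.

\bibitem{BY} P.~Bourgade and H.-T.~Yau.
The eigenvector moment flow and local quantum unique ergodicity. \emph{Comm. Math. Phys.} 350, 2017.

\bibitem{CES} G.~Cipolloni, L.~Erd\H{o}s, and D.~Schr\"oder.
Eigenstate thermalization hypothesis for Wigner matrices. \emph{Comm. Math. Phys.} 388, 2021.

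\bibitem{CB} P.~Cizeau and J.-P.~Bouchaud.
Theory of L\'evy matrices. \emph{Phys. Rev. E} 50, 1994.

\bibitem{FSS} Y.~V.~Fyodorov, M.~Shcherbina, and T.~Shcherbina.
Eigenvector occupation statistics and extremes in the Rosenzweig--Porter model.
arXiv:2611.12858, 2026.

\bibitem{KGM} J.~T.~Kent, A.~M.~Ganeiber, and K.~V.~Mardia.
A new unified approach for the simulation of a wide class of directional distributions.
\emph{J. Comput. Graph. Statist.} 27, 2018.

\bibitem{KY} A.~Knowles and J.~Yin.
Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169, 2017.

\bibitem{MO} A.~Maltsev and M.~Osman.
Bulk universality for complex non-Hermitian matrices with independent and identically distributed
entries. arXiv:2310.11429, 2023.

\bibitem{MY} J.~Marcinek and H.-T.~Yau.
High dimensional normality of noisy eigenvectors. \emph{Comm. Math. Phys.} 395, 2022.
arXiv:2005.08425.

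\bibitem{Osm} M.~Osman.
Precise delocalisation and Gumbel laws for eigenvectors of Wigner matrices. arXiv:2609.11630, 2026.

\bibitem{TV} T.~Tao and V.~Vu.
Random matrices have simple spectrum. \emph{Combinatorica} 37, 2017. arXiv:1412.1438.

\end{thebibliography}

\end{document}
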